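\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[Cryptomorphisms for matroids over tracts]{A Short Proof of the Cryptomorphism Theorem for Matroids over Tracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker and Bowler proved that a matroid over a tract, whether {\em weak} or {\em strong}, can be described equivalently by its circuits, by a Grassmann-Pl\"ucker function, or by a dual pair. We give a short proof which assumes only textbook facts about matroids. One gluing lemma produces a dual pair from either of the other two descriptions. The Grassmann-Pl\"ucker function is then built from the dual pair one element at a time, with no homotopy theorem. The same argument covers the weak and the strong case, over an arbitrary tract.
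\end{abstract}

\maketitle

\section{Introduction}

Linear subspaces, matroids, oriented matroids and valuated matroids can each be specified by data attached to bases, to circuits, or to circuits and cocircuits together. Baker and Bowler \cite{BB} showed that all of these objects are {\bf matroids over tracts}. Their main theorem \cite[Theorems 4.17 and 4.18]{BB} says that the three descriptions are equivalent over every tract, both for {\bf strong} and for {\bf weak} matroids.\footnote{References to \cite{BB} use the numbering of the arXiv version.} The purpose of this paper is to give a short and self-contained proof of that theorem.

\subsection{Tracts}

A {\bf tract} consists of a multiplicative abelian group $G$ and a set $N_G \subseteq \NN[G]$ of formal sums, called {\bf null}. One requires that $0 \in N_G$, that $1 \notin N_G$, that $1+\epsilon \in N_G$ for exactly one $\epsilon \in G$, and that $gN_G = N_G$ for all $g \in G$. Put $F = G \cup \{0\}$, call the elements of $G$ {\bf units}, and write $-x$ for $\epsilon x$. Rescaling by a unit shows that for $x,y \in F$,
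\begin{equation} \label{eq:null}
x+y \in N_G \quad\Longleftrightarrow\quad y=-x.
\end{equation}
In particular $\epsilon^2=1$, and a sum with exactly one nonzero term is never null. We do not assume that $N_G$ is closed under addition.

\subsection{Cryptomorphic axiomatizations}

Each of the three axiom systems asks for certain sums to be null. The strong axioms ask this for sums of any length, and the weak axioms for sums of length at most three. We treat both at once by carrying along a bound $n$ on the length, where $3 \leq n \leq \infty$.

The proof rests on two steps.

{\em Gluing} (Lemma~\ref{lem:glue}). Suppose that every basis comes with its own fundamental circuit vectors and cocircuit vectors, and that the circuit vectors of each basis are orthogonal to the cocircuit vectors of nearby bases. Then these vectors automatically fit together into a dual pair. Both the Grassmann-Pl\"ucker relations and modular elimination are orthogonality statements of this kind, so this one lemma handles both.

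{\em Extension} (Proposition~\ref{prop:extend}). A dual pair prescribes the ratio between the values of the Grassmann-Pl\"ucker function on any two adjacent bases. We define the function on a single basis and then add the other elements of the ground set one at a time. Every new value is forced, and there are only two cases to check.

\subsection{Relation to the work of Baker--Bowler and Anderson--Delucchi}

The proof in \cite{BB} follows the treatment of phased matroids by Anderson and Delucchi \cite{AD}, and it refers to that paper for several steps. These include the Grassmann-Pl\"ucker relations for the dual function, the well-definedness of the cocircuit signature, and the construction of a Grassmann-Pl\"ucker function from a dual pair. The last step alone occupies four and a half pages of \cite{AD} (see the proof of \cite[Theorem 4.11]{BB}), and it depends on Maurer's homotopy theorem for basis graphs \cite{Maurer}.

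Here the extension step replaces that construction, Maurer's theorem included. The gluing lemma replaces the separate well-definedness and orthogonality arguments in \cite[Lemmas 4.5 and 4.7, Theorem 4.15]{BB}. The direct derivation of elimination from the Grassmann-Pl\"ucker relations \cite[Theorem 4.13]{BB} is no longer needed, and duality for Grassmann-Pl\"ucker functions becomes a corollary.

We keep several ideas from these two papers: passing through dual pairs, reading a Grassmann-Pl\"ucker relation as an inner product, and comparing bases along a chain of exchanges. For $n=\infty$, our Lemma~\ref{lem:elim} is a form of \cite[Theorem 3.12]{BB}, and its proof is adapted from the one given there. Lemma~\ref{lem:support}(a) is due to Delucchi \cite{Delucchi}. All of these statements are proved below.

\subsection{Other related work}

Pendavingh \cite{Pendavingh} gives a self-contained proof that circuits and dual pairs are equivalent for weak matroids over skew hyperfields. He passes through a further axiom system, the quasi-Pl\"ucker coordinates, which consists of five identities among ratios attached to adjacent bases. The configurations in our extension step are those of his identities (P1)--(P3). Anderson's vector axioms \cite{Anderson} also work with one system of fundamental vectors for each basis.

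Ding and Kim \cite{DK} recently gave a short proof of Maurer's theorem from the simple connectivity of the $2$-skeleton of the basis polytope. This simplifies one ingredient of the proof in \cite{BB} and leaves the others in place. The extension of the theory to orthogonal matroids by Jin and Kim \cite{JK} also relies on a homotopy theorem.

For oriented matroids, the equivalence of chirotopes and signed circuits goes back to Las Vergnas and Lawrence; see \cite{Lawrence} and \cite[\S3.5]{OM}. Equation (\ref{eq:pivot}) below is the pivoting property of that theory. We recall, without having rechecked the sources, that induction on the ground set is also used there to construct chirotopes, and we do not claim that idea as new.

\subsection{Structure of the paper}

Section~\ref{sec:axioms} recalls the three axiom systems and states the theorem, along with its consequence for duality. Section~\ref{sec:proofs} contains the proofs.

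\section{Matroids over tracts} \label{sec:axioms}

Fix a tract $F$, a finite set $E$, and $n \in \{3,4,\ldots\} \cup \{\infty\}$. Each definition below gives the weak notion of \cite{BB} when $n=3$ and the strong notion when $n=\infty$. We abbreviate $S \cup \{e\}$ and $S \setminus \{e\}$ to $S+e$ and $S-e$.

\subsection{Orthogonality}

The {\bf support} of $X \in F^E$ is $\underline X = \{e : X(e) \neq 0\}$. Two vectors are {\bf proportional} if one is a unit multiple of the other. They are {\bf orthogonal}, written $X \perp Y$, if the formal sum
\[
X \cdot Y = \sum_{e \in E} X(e)Y(e)
\]
is null. (For inner products twisted by an involution, see Remark~\ref{rmk:involution}.) If $\underline X \cap \underline Y$ consists of exactly two elements $x$ and $y$, then (\ref{eq:null}) gives
\begin{equation} \label{eq:ratio}
X \perp Y \quad\Longleftrightarrow\quad \frac{X(x)}{X(y)} = -\frac{Y(y)}{Y(x)}.
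\end{equation}

\subsection{Circuit axioms}

Given $\cC \subseteq F^E$, consider the lattice of all unions of supports of members of $\cC$, including the empty union. A family of $k+1$ members of $\cC$ is {\bf modular} if the union of their supports has height $k+1$ in this lattice.

\begin{defn}
An {\bf $n$-term circuit set} is a set $\cC \subseteq F^E$ with the following properties.
\begin{itemize}
\item (C0) The zero vector is not in $\cC$.
\item (C1) $\cC$ is closed under multiplication by units.
\item (C2) If $X,X' \in \cC$ and $\underline X \subseteq \underline X'$, then $X$ and $X'$ are proportional.
\item (C3)$_n$ Let $k$ be an integer with $1 \leq k \leq n-2$, and let $X,X_1,\ldots,X_k$ be a modular family in $\cC$ with $\underline X \not\subseteq \bigcup_i \underline X_i$. For each $i$, let $e_i \notin \bigcup_{j \neq i} \underline X_j$ satisfy $X(e_i) = -X_i(e_i) \neq 0$. Then some $Z \in \cC$ vanishes at $e_1,\ldots,e_k$ and satisfies
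\begin{equation} \label{eq:elim}
X(f) + X_1(f) + \cdots + X_k(f) - Z(f) \in N_G \quad \text{for all } f \in E.
\end{equation}
\end{itemize}
\end{defn}

Under (C0)--(C2), a pair is modular exactly when the union of its supports is minimal among unions of two distinct supports, and then $\underline X \not\subseteq \underline X_1$ is automatic. So (C3)$_3$ is the axiom (C3)$'$ of \cite{BB}, while (C3)$_\infty$ is the axiom (C3).

\subsection{Grassmann-Pl\"ucker functions}

Let $r \geq 0$, and let $\varphi : E^r \to F$ be {\bf alternating}: it vanishes on tuples with a repeated entry, and it changes sign when two entries are swapped. Its {\bf support} is the collection of $r$-element sets on whose orderings it is nonzero. For an ordered $(r+1)$-element set $I=(x_0,\ldots,x_r)$ and an ordered $(r-1)$-element set $J$, define $X^\varphi_I, Y^\varphi_J \in F^E$ by
\[
X^\varphi_I(x_k) = (-1)^k \varphi(x_0,\ldots,\hat x_k,\ldots,x_r), \qquad Y^\varphi_J(e) = \varphi(e,J),
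\]
with $X^\varphi_I$ equal to zero outside $I$. Reordering $I$ or $J$ changes these vectors only by a global sign, so we usually treat $I$ and $J$ as sets. Let $\cC_\varphi$ and $\cD_\varphi$ consist of the unit multiples of the nonzero vectors $X^\varphi_I$ and $Y^\varphi_J$, respectively.

\begin{defn}
An {\bf $n$-term Grassmann-Pl\"ucker function} of rank $r$ is a nonzero alternating function $\varphi : E^r \to F$ such that
\begin{itemize}
\item (GP3)$_n$ $X^\varphi_I \perp Y^\varphi_J$ whenever $|I \setminus J| \leq n$.
\end{itemize}
If $n<\infty$, we also require the support of $\varphi$ to be the set of bases of a matroid. Two such functions are {\bf equivalent} if one is a unit multiple of the other.
\end{defn}

Written out, $X^\varphi_I \perp Y^\varphi_J$ is the usual Grassmann-Pl\"ucker relation. We always have $|I \setminus J| \geq 2$. In the case of equality we may take $I=(x,y,J)$, and the inner product is $\varphi(y,J)\varphi(x,J) - \varphi(x,J)\varphi(y,J)$. Thus
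\begin{equation} \label{eq:trivial}
X^\varphi_I \perp Y^\varphi_J \quad \text{for every alternating $\varphi$ and all } J \subset I.
\end{equation}
So (GP3)$_3$ is equivalent to the axiom (GP3)$'$ of \cite{BB}, which concerns $|I \setminus J|=3$. We allow $r=0$, where (GP3)$_n$ is vacuous, in order to include the matroid consisting of loops.

\subsection{Dual pairs}

A {\bf signature} of a matroid $M$ on $E$ is a set $\cC \subseteq F^E$ which satisfies (C0)--(C2) and whose supports are exactly the circuits of $M$.

\begin{defn}
An {\bf $n$-term dual pair} for $M$ consists of a signature $\cC$ of $M$ and a signature $\cD$ of the dual matroid $M^*$ such that
\begin{itemize}
\item (DP3)$_n$ $X \perp Y$ whenever $X \in \cC$, $Y \in \cD$ and $|\underline X \cap \underline Y| \leq n$.
\end{itemize}
\end{defn}

\subsection{The cryptomorphism theorem}

\begin{theorem} \label{thm:main}
For every tract $F$, every finite set $E$ and every $n$ with $3 \leq n \leq \infty$, the maps $\varphi \mapsto (\cC_\varphi,\cD_\varphi)$ and $(\cC,\cD) \mapsto \cC$ give bijections between:
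\begin{itemize}
\item[(GP)] equivalence classes of $n$-term Grassmann-Pl\"ucker functions on $E$;
\item[(DP)] matroids $M$ on $E$ equipped with an $n$-term dual pair $(\cC,\cD)$;
\item[(C)] $n$-term circuit sets $\cC \subseteq F^E$.
\end{itemize}
Under these bijections, the support of $\varphi$ is the set of bases of $M$.
\end{theorem}

The cases $n=\infty$ and $n=3$ are Theorems 4.17 and 4.18 of \cite{BB}.

\subsection{Duality}

Fix an ordering of $E$. For an alternating function $\varphi$ on $E^r$, let $\varphi^*$ be the alternating function on $E^{|E|-r}$ with $\varphi^*(K) = \sign(K,K')\,\varphi(K')$, where $K$ has distinct entries and $K'$ is any ordering of $E \setminus K$. The next statement identifies $\cD$ with the set of $F$-cocircuits in the sense of \cite{BB}.

\begin{corollary} \label{cor:dual}
Let $\varphi$ be an $n$-term Grassmann-Pl\"ucker function with matroid $M$ and dual pair $(\cC,\cD)$. Then $\varphi^*$ is an $n$-term Grassmann-Pl\"ucker function with matroid $M^*$ and dual pair $(\cD,\cC)$.
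\end{corollary}

\begin{remark} \label{rmk:involution}
Baker and Bowler also allow the inner product $\sum_e X(e)\overline{Y(e)}$, where $x \mapsto \overline x$ is an involution of $F$. A pair $(\cC,\cD)$ is a dual pair for that product exactly when $(\cC,\overline{\cD})$ is a dual pair for ours, and the objects (C) and (GP) do not involve the involution. So the twisted statements follow on replacing $\cD_\varphi$ and $\varphi^*$ by their conjugates.
\end{remark}

\section{Proofs} \label{sec:proofs}

We use the basis and circuit axioms for matroids, together with the following standard facts \cite[Chapters 1 and 2]{Oxley}. Two bases $A,B$ are {\bf adjacent} if $|A \setminus B|=1$.
\begin{itemize}
\item[(M1)] Let $B$ be a basis, $e \notin B$ and $b \in B$. There is a unique circuit $C(B,e)$ contained in $B+e$ and a unique cocircuit $D(B,b)$ disjoint from $B-b$, namely
\begin{align*}
C(B,e) &= \{x : B+e-x \text{ is a basis}\}, \\
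D(B,b) &= \{y : B-b+y \text{ is a basis}\}.
\end{align*}
Their intersection is $\{b,e\}$ if $B-b+e$ is a basis, and is empty otherwise. Every circuit and every cocircuit is of this {\bf fundamental} form for some $B$.
\item[(M2)] The cocircuits are the complements of the hyperplanes. A circuit and a cocircuit never meet in exactly one element.
\item[(M3)] In the lattice of unions of circuits, the height of $U$ is $|U|-\rk(U)$. (These unions are the complements of the flats of $M^*$, and $|U|-\rk(U)$ is the corank of the flat $E \setminus U$ in $M^*$.)
\end{itemize}

\subsection{The underlying matroid}

\begin{lemma} \label{lem:support}
\begin{itemize}
\item[(a)] Every $n$-term circuit set $\cC$ is a signature of a matroid.
\item[(b)] The support of every $n$-term Grassmann-Pl\"ucker function $\varphi$ is the set of bases of a matroid.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The supports are nonempty and pairwise incomparable. Given distinct supports $C_1,C_2$ and $e \in E$, we must find a support inside $(C_1 \cup C_2)-e$. Choose $X,X_1 \in \cC$ with distinct supports inside $C_1 \cup C_2$ and with $\underline X \cup \underline X_1$ minimal. They form a modular pair. If one of them vanishes at $e$, we are done. Otherwise, rescale so that $X(e)=-X_1(e)$ and apply (C3)$_n$ with $k=1$. The resulting $Z$ vanishes at $e$ and, by (\ref{eq:null}), outside $\underline X \cup \underline X_1$.

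(b) Only $n=\infty$ needs an argument. Let $A,B$ be in the support and let $a \in A \setminus B$. The vectors $X^\varphi_{B+a}$ and $Y^\varphi_{A-a}$ are both nonzero at $a$. Being orthogonal, they are both nonzero at some $b \neq a$. Then $b \in B \setminus A$, and $A-a+b$ is in the support. This is the basis exchange axiom.
\end{proof}

From now on, $M$ is a matroid of rank $r$ on $E$.

\subsection{The gluing lemma}

\begin{lemma} \label{lem:rigid}
Let $B$ be a basis, and for each $b \in B$ let $Y_b$ be a vector with support $D(B,b)$. Any two vectors with support $C(B,e)$ which are orthogonal to all the $Y_b$ are proportional. The same holds with circuits and cocircuits interchanged.
\end{lemma}

\begin{proof}
For such a vector $X$ and any $b \in C(B,e)-e$, (M1) and (\ref{eq:ratio}) give $X(b)/X(e) = -Y_b(e)/Y_b(b)$. For the second statement, apply the first to $M^*$.
\end{proof}

\begin{lemma} \label{lem:glue}
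Suppose that for every basis $B$ we are given vectors $X_{B,e}$ with support $C(B,e)$, for $e \notin B$, and $Y_{B,b}$ with support $D(B,b)$, for $b \in B$. Assume that
\[
X_{A,e} \perp Y_{B,b} \quad \text{whenever } |A \setminus B| \leq n-2.
\]
Then the unit multiples of the $X_{B,e}$ and the unit multiples of the $Y_{B,b}$ form an $n$-term dual pair for $M$.
\end{lemma}

\begin{proof}
We first show that $X_{A,a}$ and $X_{B,e}$ are proportional if they have the same support $C$. When $|A \setminus B| \leq 1$, both are orthogonal to every $Y_{B,b}$, and Lemma~\ref{lem:rigid} applies. So it suffices to join $B$ to $A$ by a chain of adjacent bases, each having $C$ as a fundamental circuit. If $a \neq e$, begin by passing from $B$ to $B+e-a$. The current basis and $A$ now both contain $C-a$, and the exchange axiom joins them through bases containing $C-a$.

Thus the multiples of the $X_{B,e}$ form a signature of $M$. The hypothesis is self-dual, so the multiples of the $Y_{B,b}$ form a signature of $M^*$.

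Now let $C$ be a circuit and $D$ a cocircuit with $0<|C \cap D| \leq n$. By (M2), there are distinct $b,e \in C \cap D$. Extend the independent set $C \setminus D$ to a basis of the hyperplane $E \setminus D$, and add $b$. This gives a basis $B$ with $D=D(B,b)$. Next extend $C-e$ to a basis $A \subseteq B \cup (C-e)$, so that $C=C(A,e)$. Then $A \setminus B \subseteq (C \cap D)-b-e$, and hence $X_{A,e} \perp Y_{B,b}$. This proves (DP3)$_n$, since vectors with disjoint supports are always orthogonal.
\end{proof}

\subsection{Dual pairs from Grassmann-Pl\"ucker functions}

\begin{proposition} \label{prop:GP}
Let $\varphi$ be an alternating function whose support is the set of bases of $M$. Then $\varphi$ satisfies {\rm (GP3)}$_n$ if and only if $(\cC_\varphi,\cD_\varphi)$ is an $n$-term dual pair for $M$.
\end{proposition}

\begin{proof}
The nonzero vectors $X^\varphi_I$ and $Y^\varphi_J$ are those of the form $X^\varphi_{A+e}$ and $Y^\varphi_{B-b}$, where $A$ and $B$ are bases. By (M1), their supports are $C(A,e)$ and $D(B,b)$. Since $|(A+e) \setminus (B-b)| \leq |A \setminus B|+2$, the axiom (GP3)$_n$ gives the hypothesis of Lemma~\ref{lem:glue}. Conversely, the supports of $X^\varphi_I$ and $Y^\varphi_J$ meet inside $I \setminus J$, so (DP3)$_n$ implies (GP3)$_n$.
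\end{proof}

\subsection{Grassmann-Pl\"ucker functions from dual pairs}

\begin{proposition} \label{prop:extend}
Let $(\cC,\cD)$ be an $n$-term dual pair for $M$. Up to a unit factor, there is exactly one alternating function $\varphi$ whose support is the set of bases of $M$ and which satisfies $(\cC_\varphi,\cD_\varphi)=(\cC,\cD)$.
\end{proposition}

\begin{proof}
Let $S \subseteq E$ be spanning, and let $\varphi : S^r \to F$ be an alternating function whose support is the set of bases contained in $S$. Consider two adjacent bases in $S$, with intersection $J$ and union $I=J+x+y$. Choose $X \in \cC$ with $\underline X \subseteq I$ and $Y \in \cD$ with $\underline Y \cap J = \emptyset$. By (M1), these are unique up to units and $\underline X \cap \underline Y = \{x,y\}$. We have $X \perp Y$ by hypothesis and $X^\varphi_I \perp Y^\varphi_J$ by (\ref{eq:trivial}). So by (\ref{eq:ratio}), the two equations
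\begin{equation} \label{eq:pivot}
\frac{X^\varphi_I(x)}{X^\varphi_I(y)} = \frac{X(x)}{X(y)}
\qquad \text{and} \qquad
\frac{\varphi(x,J)}{\varphi(y,J)} = \frac{Y(x)}{Y(y)}
\end{equation}
are equivalent. Call the pair of bases {\bf good} if they hold, and call $\varphi$ good if every adjacent pair in $S$ is good.

When $S=E$, goodness says that every nonzero $X^\varphi_I$ lies in $\cC$ and every nonzero $Y^\varphi_J$ lies in $\cD$, which means that $(\cC_\varphi,\cD_\varphi)=(\cC,\cD)$. When $S$ is a basis, there is exactly one good function up to a unit. It therefore suffices to show that a good function on $S^r$ has a unique good extension to $(S+e)^r$, for any $e \notin S$.

Let $J \subseteq S$ be such that $J+e$ is a basis, and take $Y \in \cD$ with $\underline Y \cap J=\emptyset$. Since $S$ is spanning, $J+f$ is a basis for some $f \in S$. We are forced to put
\[
\varphi(e,J) = Y(e)\,\frac{\varphi(f,J)}{Y(f)}.
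\]
This does not depend on $f$, because $\varphi$ is good on $S^r$. It is also alternating in $J$. So it defines a unique alternating extension whose support is the set of bases in $S+e$. By construction, every adjacent pair in which at most one basis contains $e$ is good.

It remains to consider adjacent bases $I-x$ and $I-y$ which both contain $e$. Take $X \in \cC$ with $\underline X \subseteq I$, so that $x,y \in \underline X$.

{\em Case 1: $e \in \underline X$.} Then $I-e$ is a basis in $S$, so it forms a good pair with each of $I-x$ and $I-y$. Thus $X^\varphi_I(z)/X^\varphi_I(e) = X(z)/X(e)$ for $z=x$ and for $z=y$. Dividing one equation by the other gives (\ref{eq:pivot}).

{\em Case 2: $e \notin \underline X$.} Then $I-e$ spans a hyperplane $H$, of which $I-e-x$ and $I-e-y$ are both bases. Choose $f \in S \setminus H$ and $W \in \cD$ with support $E \setminus H$. Order $I$, and let $I' \subseteq S$ be obtained by putting $f$ in the place of $e$. The definition of the extension gives
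\[
X^\varphi_I(z) = \frac{W(e)}{W(f)}\,X^\varphi_{I'}(z) \quad \text{for } z=x \text{ and for } z=y.
\]
The bases $I'-x$ and $I'-y$ lie in $S$, so they form a good pair, and $\underline X \subseteq I'$. Hence
\[
\frac{X^\varphi_I(x)}{X^\varphi_I(y)} = \frac{X^\varphi_{I'}(x)}{X^\varphi_{I'}(y)} = \frac{X(x)}{X(y)}. \qedhere
\]
\end{proof}

\subsection{Circuits and dual pairs}

Let $\cC$ be a signature of $M$. For a basis $B$ and $e \notin B$, let $X_{B,e}$ be the member of $\cC$ with support $C(B,e)$ and $X_{B,e}(e)=1$. For $b \in B$, define $Y_{B,b}$ to be $1$ at $b$, to be $0$ on $B-b$, and to satisfy
\[
Y_{B,b}(e) = -X_{B,e}(b) \quad \text{for } e \notin B.
\]
Then $Y_{B,b}$ has support $D(B,b)$, and it is orthogonal to each $X_{B,e}$.

\begin{lemma} \label{lem:elim}
The signature $\cC$ satisfies {\rm (C3)}$_n$ if and only if, for all bases $B$ and all $b \in B$,
\begin{equation} \label{eq:local}
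X \perp Y_{B,b} \quad \text{whenever } X \in \cC \text{ and } |\underline X \setminus B| \leq n-1.
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $k$ with $1 \leq k \leq n-2$. We claim that $X,X_1,\ldots,X_k \in \cC$ and $e_1,\ldots,e_k$ satisfy the hypotheses of (C3)$_n$ exactly when there are a basis $B$ and an element $e_0$, with $e_0,\ldots,e_k$ distinct, such that
\begin{equation} \label{eq:normal}
\underline X \setminus B = \{e_0,\ldots,e_k\} \quad \text{and} \quad X_i = -X(e_i)X_{B,e_i} \quad (1 \leq i \leq k).
\end{equation}
Under either condition, all the hypotheses other than modularity hold, and we have an element $e_0 \in \underline X \setminus \bigcup_i \underline X_i$. Let $U$ be the union of the $k+1$ supports, and let $T = U \setminus \{e_0,\ldots,e_k\}$. The circuits $\underline X_i$ show that $T$ spans $e_1,\ldots,e_k$, and then $\underline X$ shows that it spans $e_0$. By (M3), the height of $U$ is $k+1+|T|-\rk(T)$. So the family is modular if and only if $T$ is independent. If (\ref{eq:normal}) holds, then $T \subseteq B$ is independent. Conversely, if $T$ is independent, then any basis $B \supseteq T$ avoids $e_0,\ldots,e_k$ and so satisfies (\ref{eq:normal}). This proves the claim.

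Now assume (\ref{eq:normal}), and consider the conclusion of (C3)$_n$. By (\ref{eq:null}), its requirements at the coordinates outside $B$ say precisely that $Z(e_0)=X(e_0)$ and that $Z$ vanishes outside $B+e_0$. In other words, they say that $Z=X(e_0)X_{B,e_0}$. For this $Z$, the sum (\ref{eq:elim}) at a coordinate $b \in B$ is, term by term,
\[
X(b) + \sum_{i=0}^k X(e_i)\,Y_{B,b}(e_i) = X \cdot Y_{B,b}.
\]
Thus (C3)$_n$ is equivalent to the cases of (\ref{eq:local}) with $|\underline X \setminus B| \geq 2$. In the remaining case $X$ is proportional to some $X_{B,e}$, and (\ref{eq:local}) always holds.
\end{proof}

\begin{proposition} \label{prop:circuits}
A signature $\cC$ of $M$ satisfies {\rm (C3)}$_n$ if and only if there is an $n$-term dual pair $(\cC,\cD)$ for $M$. In that case $\cD$ is unique.
\end{proposition}

\begin{proof}
Suppose that (C3)$_n$ holds. Since $|C(A,e) \setminus B| \leq |A \setminus B|+1$, condition (\ref{eq:local}) gives the hypothesis of Lemma~\ref{lem:glue}, and we obtain a dual pair $(\cC,\cD)$.

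Conversely, let $(\cC,\cD)$ be an $n$-term dual pair. By (M1), a member of $\cD$ with support $D(B,b)$ is orthogonal to each $X_{B,e}$, so it is proportional to $Y_{B,b}$ by Lemma~\ref{lem:rigid}. Hence $\cD$ consists of the unit multiples of the $Y_{B,b}$, which proves uniqueness. Finally, $\underline X \cap D(B,b) \subseteq (\underline X \setminus B)+b$, so (DP3)$_n$ implies (\ref{eq:local}).
\end{proof}

\subsection{Proof of the cryptomorphism theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:support}, objects of all three kinds have an underlying matroid, so we may fix that matroid $M$. Propositions~\ref{prop:GP} and~\ref{prop:extend} show that $\varphi \mapsto (\cC_\varphi,\cD_\varphi)$ is a bijection from (GP) to (DP). Proposition~\ref{prop:circuits} shows that $(\cC,\cD) \mapsto \cC$ is a bijection from (DP) to (C).
\end{proof}

\subsection{Proof of duality}

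\begin{proof}[Proof of Corollary~\ref{cor:dual}]
The support of $\varphi^*$ is the set of bases of $M^*$. Let $s=|E|-r$, let $I=(x_0,\ldots,x_s)$ have distinct entries, and let $J$ be an ordering of $E \setminus I$. Then
\begin{align*}
X^{\varphi^*}_I(x_k) &= (-1)^k \sign(x_0,\ldots,\hat x_k,\ldots,x_s,x_k,J)\,\varphi(x_k,J) \\
&= (-1)^s \sign(I,J)\,Y^\varphi_J(x_k),
\end{align*}
and both $X^{\varphi^*}_I$ and $Y^\varphi_J$ vanish on $J$. So $\cC_{\varphi^*}=\cD_\varphi$ for every alternating $\varphi$. As $\varphi^{**}=\pm\varphi$, we also get $\cD_{\varphi^*}=\cC_\varphi$. The pair $(\cD,\cC)$ is an $n$-term dual pair for $M^*$, so $\varphi^*$ satisfies (GP3)$_n$ by Proposition~\ref{prop:GP}.
\end{proof}

\end{document}
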